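\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{Remark}{Remark}
\newtheorem*{LMY}{Logarithmic Miyaoka--Yau inequality}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title{AMPLE LINE BUNDLES WHOSE LOW POWERS HAVE NO SECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koll\'ar showed that on a fixed complex projective surface there need not be an integer $m$ such that the $m$-th power of every ample line bundle is very ample. We prove that there need not be an $m$ for which all these powers are globally generated, or even have a nonzero section. This happens on the blow-up of the plane at $r$ very general points exactly when $r\geq 10$, and on some blow-up of every smooth projective surface. In our examples the first power with a section has the largest order of growth allowed by the Riemann--Roch theorem.
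\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every ample line bundle $L$ on a smooth complex projective variety $X$ has a very ample multiple $mL$. One may ask whether $m$ can be chosen in terms of $X$ alone. Koll\'ar found a surface on which it cannot (cf. \cite[Example 3.7]{EL93a} and \cite[Example 1.5.7]{Laz04}). His line bundles are pulled back from an abelian surface, so they have sections and their squares are globally generated. His example therefore leaves two weaker questions. Is there an integer $m=m(X)$ such that $mL$ is globally generated for every ample $L$? Is there at least one such that $mL$ always has a nonzero section?

We answer both questions negatively, for the following three kinds of surfaces:

$(1)$ The blow-up of $\PP^2$ at $r\geq 10$ very general points.

$(2)$ The blow-up of an arbitrary smooth projective surface at a suitable finite set.

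$(3)$ Suitable smooth projective surfaces with ample canonical bundle.
\vspace{8pt}

We work over $\CC$, and we write $\equiv$ for numerical equivalence.

\begin{defn}
For a nef and big line bundle $L$ on a smooth projective variety, $m(L)$ is the least integer $m\geq 1$ such that $mL$ is numerically equivalent to an effective divisor.
\end{defn}

Thus $H^0(X,mL+\eta)=0$ for $1\leq m<m(L)$ and every numerically trivial line bundle $\eta$.

\begin{defn}
A smooth projective variety $X$ satisfies uniform nonvanishing if $m(L)$ stays bounded as $L$ runs over the ample line bundles on $X$.
\end{defn}

A positive answer to either question implies uniform nonvanishing. On a fixed surface, the Riemann--Roch theorem only gives
\begin{equation}\label{upper}
m(L)\leq \max\Big(0,\frac{K_X\cdot L}{L^2}\Big)+O(1).
\end{equation}
Our main result says that the growth permitted by \eqref{upper} does occur.

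\begin{main}
In each of the three cases above, the surface $X$ carries ample line bundles $L_n$ such that $L_n^2$ is independent of $n$, $K_X\cdot L_n\to\infty$, and
$$m(L_n)\geq c\, K_X\cdot L_n$$
for a constant $c>0$. In particular $X$ does not satisfy uniform nonvanishing.
\end{main}

The number ten is optimal. On a blow-up of $\PP^2$ at nine or fewer points, every ample line bundle has a section and its square is globally generated (Proposition \ref{anticanonical}). Taking products, we also get counterexamples in every dimension at least two.

Cases $(2)$ and $(3)$ come from a criterion for finite covers.

\begin{thm}\label{criterion}
Let $S$ be the blow-up of $\PP^2$ at nine very general points of a smooth cubic, and let $D$ be the strict transform of the cubic. Let $\pi:Y\to S$ be a finite surjective morphism from a smooth projective surface such that $\pi^{-1}(D)$ is irreducible. Then $Y$ satisfies uniform nonvanishing if and only if its Picard number is $10$. When the Picard number is larger, the conclusion of the Main Theorem holds for $Y$.
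\end{thm}

On a rational surface, the bound \eqref{upper} takes the form $m(L)\leq\lfloor K_X\cdot L/L^2\rfloor+1$ when $K_X\cdot L\geq0$. With more points we can reach equality.

\begin{thm}\label{equality}
On the blow-up $X$ of $\PP^2$ at $19$ very general points, there are ample line bundles $L$ with $m(L)$ arbitrarily large and
$$m(L)=\Big\lfloor \frac{K_X\cdot L}{L^2}\Big\rfloor+1 .$$
\end{thm}

Effective bounds for very ampleness on surfaces, which also involve $K_X\cdot L$, are given in \cite{FdB96}. For very general blow-ups of the plane, the Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts that $h^0(mL)=\max(0,\chi(mL))$ for $L$ ample. Our results agree with this prediction and do not assume it. We know of no earlier example of a fixed complex surface for which either of the two questions has a negative answer.

\begin{Remark}
Demailly \cite[Question 6.9]{Dem92} asked whether the Seshadri constants of all ample line bundles on a fixed variety have a positive lower bound. If $mL$ is globally generated, the Seshadri constants of $L$ are at least $1/m$. The Main Theorem shows that his question cannot be answered in this way, even for surfaces. It does not decide the question itself.
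\end{Remark}

Here is the plan of the proof. As in Koll\'ar's example, we start from a finite morphism $\pi:Y\to S$ and from polarizations $A_n$ of $S$ with constant self-intersection, whose degrees on the branch divisor tend to infinity. We then add a fixed class $P\not\equiv0$ with $\pi_*P\equiv0$, and set
$$L_n=k\,\pi^*A_n+P .$$
A curve $C\subset Y$ can have nonzero intersection with $P$ only if the preimage of $\Gamma=\pi(C)$ is reducible. In that case $\Gamma$ lifts birationally to a nontrivial intermediate cover of the Galois closure. We apply to this lift Hao's lower bound for the self-intersection of a curve in terms of its genus \cite{Hao19}, with two consequences:

$(i)$ $|P\cdot C|$ is at most a constant times $A_n\cdot\Gamma$. Hence one value of $k$ makes all the $L_n$ ample.

$(ii)$ $A_n\cdot\Gamma$ is large. Since $L_n$ is not a pullback, every effective divisor numerically equivalent to $mL_n$ contains a curve with reducible preimage of this kind. Hence $m$ is large.

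For ten points we take for $S$ the resolved quotient of a rational surface by an involution with four fixed points. Quotients of this kind were used on abelian surfaces by Bauer and Szemberg \cite[Appendix]{Bau98} to compute Seshadri constants. Theorem \ref{equality} has a different proof, based on the Jacobian of a pencil of hyperelliptic curves.
\vspace{5pt}

Section 2 collects the facts on surfaces that we need. Section 3 studies curves in finite covers, and Section 4 deduces a general vanishing proposition. Theorem \ref{criterion} and the Main Theorem are proved in Section 5, and Theorem \ref{equality} in Section 6.

\section{Preliminaries}

Unless stated otherwise, surfaces are smooth, connected and projective, and curves are reduced and irreducible. We write $N(Z)$ for the real N\'eron--Severi space of $Z$. We begin with the bound \eqref{upper}.

\begin{prop}\label{RR}
Let $L$ be an ample line bundle on a surface $X$, and let $m\geq 1$. If $m>K_X\cdot L/L^2+2|\chi(\OO_X)|$, then $H^0(X,mL)\neq0$. If $X$ is rational, it suffices that $m>K_X\cdot L/L^2$.
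\end{prop}

\begin{proof}
In both cases $(K_X-mL)\cdot L<0$, so $H^2(X,mL)=0$ by Serre duality. In both cases
$\chi(mL)=\chi(\OO_X)+\frac m2(mL^2-K_X\cdot L)$ is positive.
\end{proof}

We use the following theorem of Harbourne \cite[Theorem III.1]{Har97}: on a rational surface $S$ with $-K_S$ effective, a nef line bundle $M$ with $-K_S\cdot M\geq2$ is globally generated.

\begin{prop}\label{anticanonical}
Let $S$ be a rational surface with $K_S^2\geq0$, and let $L$ be ample on $S$. Then $H^0(S,L)\neq0$, and $2L$ is globally generated.
\end{prop}

\begin{proof}
By Riemann--Roch, $-K_S$ is the class of a nonzero effective divisor. Hence $-K_S\cdot L\geq1$. Apply Proposition \ref{RR} and Harbourne's theorem.
\end{proof}

The main input is the following case of an inequality of Sakai and Miyaoka (cf. \cite{Miy84}).

\begin{LMY}
Let $C$ be a smooth curve of genus $g$ on a surface $Z$. If a positive multiple of $K_Z+C$ is effective, then
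$$(K_Z+C)^2\leq 3\,(c_2(Z)+2g-2).$$
\end{LMY}

The next proposition is due to Hao \cite{Hao19}. We recall the argument because we need the linear dependence on the genus.

\begin{prop}\label{hao}
For every surface $Z$ there is a constant $b$ such that every curve $C\subset Z$ of geometric genus $g$ satisfies $C^2\geq -b-2g$.
\end{prop}

\begin{proof}
Blow up singular points of the successive strict transforms of $C$ until we reach a smooth curve $C_1\subset Z_1$. If this takes $s$ steps, then
$$C^2\geq C_1^2+4s,\qquad K_{Z_1}^2=K_Z^2-s,\qquad c_2(Z_1)=c_2(Z)+s .$$

Suppose first that $2(K_{Z_1}+C_1)$ is effective. By adjunction,
$$(K_{Z_1}+C_1)^2=K_{Z_1}^2+2(2g-2)-C_1^2 .$$
The logarithmic Miyaoka--Yau inequality then gives
$$C^2\geq C_1^2+4s\geq K_Z^2-3c_2(Z)+2-2g .$$

Otherwise, Riemann--Roch and Serre duality applied to $2(K_{Z_1}+C_1)$ give
$$\chi(\OO_Z)+K_{Z_1}^2+3(2g-2)-C_1^2\leq h^0(Z_1,-K_{Z_1}-2C_1)\leq h^0(Z,-K_Z).$$
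Hence $C^2\geq \chi(\OO_Z)+K_Z^2-6-h^0(Z,-K_Z)$.
\end{proof}

For the rest of this section, $S$ is a rational surface such that $D=-K_S$ is nef and $D^2=0$. By the Hodge index theorem, the intersection form is negative semidefinite on $D^\perp$. For $w\in D^\perp$ we put $|w|=\sqrt{-w^2}$, so that $|u\cdot w|\leq|u|\,|w|$ on $D^\perp$.

Let $v$ be an integral class with $v\cdot D=0$ and $v^2=-2$. For $n\in\ZZ$, define
\begin{equation}\label{translation}
T_n(x)=x+n(x\cdot D)\,v+\big(n^2\,x\cdot D-n\,x\cdot v\big)D .
\end{equation}
A direct computation shows that $T_n$ is an isometry of the Picard lattice, that it fixes $D$, and that $T_nT_{n'}=T_{n+n'}$. These are the classical translations which produce infinitely many exceptional curves on the plane blown up at nine points (cf. \cite{Nag60}).

\begin{lemma}\label{translate}
Let $A$ be a nef line bundle on $S$, and let $\Gamma$ be a curve with $D\cdot\Gamma>0$. Then $T_n(A)\cdot\Gamma\geq0$. The inequality is strict if $A$ has positive degree on every curve of positive $D$-degree.
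\end{lemma}

\begin{proof}
The class $\Gamma'=T_{-n}(\Gamma)$ has the same square and the same $D$-degree as $\Gamma$. By adjunction,
$$\chi(\Gamma')=1+\tfrac12(\Gamma^2+D\cdot\Gamma)=p_a(\Gamma)+D\cdot\Gamma>0 .$$
Moreover $H^2(S,\Gamma')=0$, because $(K_S-\Gamma')\cdot D<0$. So $\Gamma'$ is the class of an effective divisor, and some component of this divisor has positive $D$-degree. We conclude from $T_n(A)\cdot\Gamma=A\cdot\Gamma'$.
\end{proof}

\section{Curves in finite covers}

Let $p:Z\to S$ be a generically finite surjective morphism of surfaces. For $\xi\in N(Z)$ we set
$$\xi^0=\xi-\frac1{\deg p}\,p^*p_*\xi .$$
This is the orthogonal projection of $\xi$ to $(p^*N(S))^\perp=\ker p_*$. That space is negative definite by the Hodge index theorem. We give it the norm $\|\xi^0\|=\sqrt{-(\xi^0)^2}$.

Now fix a finite surjective morphism of surfaces $\pi:Y\to S$. Let $\widehat Y$ be the normalization of $S$ in a Galois closure of $\CC(Y)/\CC(S)$, and let $G$ be the Galois group. For each subgroup $H\subset G$, choose a resolution $Z_H$ of $\widehat Y/H$, with $Z_G=S$. Let $p_H:Z_H\to S$ be the natural map, and let $R_H$ be its ramification divisor. Put
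$$B_H=(p_H)_*R_H .$$
This effective divisor is supported exactly on the curves over which $\widehat Y/H\to S$ ramifies.

\begin{prop}\label{split}
Assume that $-K_S$ is nef. There is a constant $c$, depending only on $\pi$ and on the chosen resolutions, such that every curve $C\subset Y$ with image $\Gamma=\pi(C)$ has the following properties.

$(i)$ $\|C^0\|^2\leq c\,(\Gamma^2+3)$.

$(ii)$ If $C^0\neq0$, then $B_H\cdot\Gamma\leq c\,(\Gamma^2+3)$ for some proper subgroup $H\subsetneq G$.
\end{prop}

\begin{proof}
Since $-K_S$ is nef, adjunction gives
\begin{equation}\label{genus}
0\leq 2p_a(\Gamma)\leq\Gamma^2+2 .
\end{equation}
In particular $\Gamma^2+3\geq1$. If $G$ is trivial there is nothing to prove. Otherwise any finite set of curves can be handled by enlarging $c$. We may therefore assume that $\Gamma$ is not contained in the branch locus of $\widehat Y\to S$. Below, $c$ may increase from line to line.

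\textbf{Step 1}: We lift $\Gamma$ to an intermediate cover.

Choose a curve $\widehat C\subset\widehat Y$ above $C$, and let $H$ be its stabilizer. Then $H$ is the Galois group of $\CC(\widehat C)/\CC(\Gamma)$. So the image of $\widehat C$ in $\widehat Y/H$ maps birationally onto $\Gamma$, and $\widehat C$ is the only curve above this image. Let $C'\subset Z_H$ be the strict transform of the image. Then
$$(p_H)_*C'=\Gamma\qquad\text{and}\qquad p_a(C')\leq p_a(\Gamma).$$
There are only finitely many surfaces $Z_H$. Hence Proposition \ref{hao} and \eqref{genus} give $-(C')^2\leq c\,(\Gamma^2+3)$. It follows that
\begin{equation}\label{normbound}
\|(C')^0\|^2=\frac{\Gamma^2}{\deg p_H}-(C')^2\leq c\,(\Gamma^2+3).
\end{equation}

\textbf{Step 2}: Proof of $(i)$.

Choose a resolution $\widehat Z_H$ of $\widehat Y$, depending only on $H$, such that the natural maps $f:\widehat Z_H\to Z_H$ and $h:\widehat Z_H\to Y$ are morphisms. The linear map $\Phi_H=h_*f^*$ sends $p_H^*N(S)$ into $\pi^*N(S)$.

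The divisor $f^*C'$ is the sum of the strict transform of $\widehat C$ and of curves contracted by $f$. The latter map to points of $S$. Since $\pi$ is finite, they are also contracted by $h$. Therefore $\Phi_H(C')=eC$ for an integer $e\geq1$, and
\begin{equation}\label{transfer}
e\,C^0=\big(\Phi_H((C')^0)\big)^0 .
\end{equation}
There are finitely many maps $\Phi_H$, so \eqref{normbound} implies $(i)$.

\textbf{Step 3}: Proof of $(ii)$.

If $H=G$, then $(C')^0=0$, and $C^0=0$ by \eqref{transfer}. So $C^0\neq0$ forces $H\neq G$. Adjunction on $Z_H$ and on $S$ gives
\begin{align*}
R_H\cdot C'&=K_{Z_H}\cdot C'-K_S\cdot\Gamma\\
&=2p_a(C')-2p_a(\Gamma)+\Gamma^2-(C')^2\leq c\,(\Gamma^2+3).
\end{align*}
On the other hand,
$$R_H\cdot C'=\frac{B_H\cdot\Gamma}{\deg p_H}+R_H^0\cdot(C')^0 .$$
By \eqref{normbound} and the Cauchy--Schwarz inequality, the last term has absolute value at most $c\sqrt{\Gamma^2+3}$. This proves $(ii)$.
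\end{proof}

\section{A vanishing proposition}

We keep the notation of Section 3 and impose the following hypotheses.
\vspace{5pt}

\noindent\textbf{Conditions} $(*)$:

$(i)$ $S$ is a rational surface, $D=-K_S$ is nef, and $D^2=0$.

$(ii)$ Every curve $\Gamma\subset S$ with $D\cdot\Gamma=0$ has irreducible preimage in $Y$.

$(iii)$ $(A_n)_{n\geq1}$ is a sequence of nef line bundles on $S$. The numbers $\sigma=A_n^2$ and $\alpha=A_n\cdot D$ are positive and independent of $n$. Moreover $A_n\cdot\Gamma>0$ for every curve $\Gamma$ with $D\cdot\Gamma>0$.
\vspace{5pt}

In this section no constant depends on $n$ or on the curves considered. We first turn the bounds of Proposition \ref{split} into bounds for $A_n\cdot\Gamma$.

\begin{lemma}\label{lattice}
Assume Conditions $(*)$. Fix an effective divisor $B$ on $S$ and a number $c_0>0$. There is a constant $c$ such that, for every $n$ and every curve $\Gamma$ with $D\cdot\Gamma>0$:

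$(i)$ $\Gamma^2+3\leq c\,(A_n\cdot\Gamma)^2$.

$(ii)$ If $B\cdot\Gamma\leq c_0(\Gamma^2+3)$, then $B\cdot A_n\leq c\,A_n\cdot\Gamma$.
\end{lemma}

\begin{proof}
Put $\delta=D\cdot\Gamma$ and $a=A_n\cdot\Gamma$. Both are positive integers. The class $w=\alpha\Gamma-\delta A_n$ lies in $D^\perp$. Expanding its square, we find
$$\alpha^2(\Gamma^2+3)+\sigma\delta^2+|w|^2=2\alpha\delta a+3\alpha^2\leq c\,\delta a .$$
The three terms on the left are nonnegative. Hence
\begin{equation}\label{three}
\Gamma^2+3\leq c\,\delta a,\qquad \delta\leq c\,a,\qquad |w|^2\leq c\,\delta a .
\end{equation}
The first two inequalities give $(i)$.

For $(ii)$, put $\beta=B\cdot D\geq0$ and $t=B\cdot A_n$. We may assume that $t\geq1$. The class $u=\alpha B-\beta A_n$ lies in $D^\perp$, and
$$|u|^2=2\alpha\beta t-\alpha^2B^2-\beta^2\sigma\leq c\,t .$$
Expanding $u\cdot w$ gives
$$\alpha\delta t=\alpha^2B\cdot\Gamma-\alpha\beta a+\beta\delta\sigma-u\cdot w .$$
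By the hypothesis and \eqref{three}, the right side is at most $c\,\delta a+c\sqrt{t\delta a}$. Dividing by $\delta\geq1$, we obtain $t\leq c\,(a+\sqrt{ta})$. Hence $t/a$ is bounded.
\end{proof}

\begin{prop}\label{vanishing}
Assume Conditions $(*)$. Let $P$ be a line bundle on $Y$ with $P\not\equiv0$ and $\pi_*P\equiv0$. There are an integer $k\geq1$ and a constant $\varepsilon>0$ such that the line bundles
$$L_n=k\,\pi^*A_n+P$$
have the following properties.

$(i)$ $L_n^2$ is positive and independent of $n$.

$(ii)$ $L_n$ is nef, and a curve $C$ has $L_n\cdot C=0$ if and only if $A_n\cdot\pi(C)=0$.

$(iii)$ $m(L_n)\geq\varepsilon\,\min\limits_{H\subsetneq G}B_H\cdot A_n$.
\end{prop}

\begin{proof}
We have $L_n^2=k^2\sigma\deg\pi+P^2$. This gives $(i)$ for $k$ large.

Let $C\subset Y$ be a curve with image $\Gamma$. Since $P=P^0$, we have $P\cdot C=P\cdot C^0$. There are two cases.

If $D\cdot\Gamma=0$, then $\pi^*\Gamma$ is a multiple of $C$. So $C^0=0$ and $L_n\cdot C=k\,\pi^*A_n\cdot C$.

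If $D\cdot\Gamma>0$, then Proposition \ref{split}$(i)$ and Lemma \ref{lattice}$(i)$ give
$$|P\cdot C|\leq\|P\|\,\|C^0\|\leq c\,A_n\cdot\Gamma .$$
Since $\pi^*A_n\cdot C\geq A_n\cdot\Gamma>0$, we get $L_n\cdot C>0$ as soon as $k>c$. This proves $(ii)$. We fix such a $k$.

Finally, suppose that $mL_n$ is numerically equivalent to an effective divisor $\Delta$. Then $\Delta^0=mP\neq0$. So some component $C$ of $\Delta$ has $C^0\neq0$. By the first case above, its image $\Gamma$ has $D\cdot\Gamma>0$. Proposition \ref{split}$(ii)$ and Lemma \ref{lattice}$(ii)$ give a proper subgroup $H$ with $B_H\cdot A_n\leq c\,A_n\cdot\Gamma$. As $\pi^*A_n$ is nef,
$$A_n\cdot\Gamma\leq\pi^*A_n\cdot C\leq\pi^*A_n\cdot\Delta=mk\sigma\deg\pi .$$
This proves $(iii)$.
\end{proof}

\section{Surfaces without uniform nonvanishing}

We first treat finite covers of the plane blown up at nine points.

\begin{lemma}\label{nine}
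Let $S$ and $D$ be as in Theorem \ref{criterion}. Then $D$ is the only curve of $D$-degree zero, and $S\setminus D$ is simply connected.
\end{lemma}

\begin{proof}
Let $D_0$ be the cubic, and let $p_1,\dots,p_9$ be the points. A curve $\Gamma\neq D$ with $D\cdot\Gamma=0$ is disjoint from $D$. It is thus the strict transform of a plane curve of some degree $d>0$, and
$$\OO_{D_0}(d)\simeq\OO_{D_0}\Big(\sum m_ip_i\Big)$$
for integers $m_i$ which are not all zero. These are countably many proper closed conditions on $(p_1,\dots,p_9)$, and very general points satisfy none of them.

The group $\pi_1(\PP^2\setminus D_0)$ is cyclic, generated by a meridian of $D_0$, and it surjects onto $\pi_1(S\setminus D)$. An exceptional curve $E$ meets $D$ transversally at one point. So the meridian can be drawn in $E\setminus D\simeq\CC$, where it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
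The Picard number of $Y$ is at least that of $S$, which is $10$.

Suppose that it equals $10$, and let $L$ be ample on $Y$. Then $(\deg\pi)L\equiv\pi^*\pi_*L$. In particular $\pi_*L$ is ample, so it is effective by Proposition \ref{anticanonical}. Hence $m(L)\leq\deg\pi$.

Suppose now that the Picard number is larger. Then there is a line bundle $P\not\equiv0$ with $\pi_*P\equiv0$. Choose an ample line bundle $A$ on $S$. Let $v$ be the difference of two of the nine exceptional curves, and put $A_n=T_n(A)$. By Lemmas \ref{translate} and \ref{nine}, $A_n$ has positive degree on every curve. Conditions $(*)$ are therefore satisfied. The line bundles $L_n$ of Proposition \ref{vanishing} are ample by the Nakai--Moishezon criterion.

Let $H\subsetneq G$. If $B_H$ were supported on $D$, then $\widehat Y/H\to S$ would be \'etale over $S\setminus D$, by purity of the branch locus. This contradicts Lemma \ref{nine}. So $B_H$ has a component other than $D$, and $B_H\cdot D>0$. By \eqref{translation},
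$$B_H\cdot A_n=(B_H\cdot D)(A\cdot D)\,n^2+O(n).$$
Hence $m(L_n)\geq\varepsilon' n^2$ for some $\varepsilon'>0$ and all $n$. Proposition \ref{RR} now shows that $K_Y\cdot L_n\to\infty$. Finally, \eqref{translation} gives $K_Y\cdot L_n=O(n^2)$. The theorem follows.
\end{proof}

\begin{cor}\label{cases23}
The Main Theorem holds in cases $(2)$ and $(3)$.
\end{cor}

\begin{proof}
Let $X_0$ be any surface, and choose a finite morphism $X_0\to\PP^2$ of degree $d\geq2$. By Bertini's theorem, a general cubic $D_0$ has smooth irreducible preimage. Take nine very general points of $D_0$; they lie outside the branch locus. Let $Y$ be the blow-up of $X_0$ at their $9d$ preimages. Then $Y$ is finite over $S$, the preimage of $D$ is smooth and irreducible, and the Picard number of $Y$ is at least $19$. Theorem \ref{criterion} gives case $(2)$.

Choose a very ample line bundle $M$ on $Y$ such that $K_Y+M$ is ample. Let $Y'\to Y$ be the double cover branched along a general member of $|2M|$. Then $K_{Y'}$ is ample. The branch curve meets the preimage of $D$ transversally in a nonempty set, so the preimage of $D$ in $Y'$ is irreducible. Theorem \ref{criterion} applies to $Y'\to S$ and gives case $(3)$.
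\end{proof}

To come down to ten points, we use a cover whose branch divisor is orthogonal to $D$.

\begin{prop}\label{ten}
There are a blow-up $X$ of $\PP^1\times\PP^1$ at nine distinct points, ample line bundles $L_n$ on $X$ for $n\geq1$, and constants $\kappa,\varepsilon>0$, such that $L_n^2$ is independent of $n$ and
$$K_X\cdot L_n=\kappa(n-1),\qquad m(L_n)\geq\varepsilon n .$$
\end{prop}

\begin{proof}
\textbf{Step 1}: Construction of the surfaces.

The involution $\iota(x,y)=(-x,-y)$ of $\PP^1\times\PP^1$ has four fixed points. The monomials $1,x^2,y^2,x^2y^2,xy$ span a base point free system of invariant divisors of bidegree $(2,2)$. Let $Q$ be a general member. It is a smooth curve of genus one which avoids the fixed points. So $\iota$ acts on $Q$ as a translation of order two.

Choose very general points $p_1,\dots,p_4\in Q$. Let $V$ be the blow-up at the eight points $p_i$ and $\iota(p_i)$, with exceptional curves $E_i$ and $E_i'$. We keep the name $Q$ for the strict transform. Then $Q\in|-K_V|$ and $Q^2=0$. The involution lifts to $V$ and still has four fixed points.

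No curve of $V$ is disjoint from $Q$. Indeed, such a curve would be the strict transform of a curve of $\PP^1\times\PP^1$ cutting out on $Q$ a divisor
$$\sum\big(m_ip_i+m_i'\,\iota(p_i)\big),$$
with $m_i,m_i'\geq0$ not all zero. As $\iota$ is a translation, this would fix the class of $\sum(m_i+m'_i)p_i$ in terms of the bidegree and the multiplicities. Very general points satisfy none of these countably many conditions.

Let $\mu:Y\to V$ be the blow-up of the four fixed points, with exceptional curves $F_1,\dots,F_4$. The fixed locus of $\iota$ on $Y$ is $F_1\cup\dots\cup F_4$. Hence $S=Y/\iota$ is a smooth rational surface. Let $\pi:Y\to S$ be the quotient map and let $N_i=\pi(F_i)$. Since $\pi^*N_i=2F_i$, the $N_i$ are disjoint curves with $N_i^2=-2$. Finally, let $X$ be the surface obtained from $Y$ by contracting $F_2,F_3,F_4$. It is a blow-up of $\PP^1\times\PP^1$ at nine distinct points.

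\textbf{Step 2}: Verification of Conditions $(*)$.

We have $\pi^*K_S=K_Y-\sum F_i=\mu^*K_V$. So $D=-K_S$ satisfies $\pi^*D=\mu^*Q$. It is therefore nef, with $D^2=0$. By Step 1, the curves of $D$-degree zero are $N_1,\dots,N_4$ and the image of $Q$. Each has irreducible preimage.

Choose an ample line bundle $M$ on $V$ and put $A=\pi_*\mu^*M$. Then $\pi^*A=\mu^*(M+\iota^*M)$. So $A$ is nef, $A^2>0$, and $A$ has degree zero only on the $N_i$. Put $\alpha=A\cdot D>0$. Taking $v=-N_1$ in \eqref{translation}, we define
$$A_n=T_n(A)=A-n\alpha N_1+n^2\alpha D\qquad(n\geq1).$$
By Lemma \ref{translate}, $A_n$ is positive on all curves of positive $D$-degree. It is positive on the image of $Q$, because $A_n\cdot D=\alpha$. Moreover
$$A_n\cdot N_1=2n\alpha,\qquad A_n\cdot N_2=A_n\cdot N_3=A_n\cdot N_4=0 .$$
Thus Conditions $(*)$ hold.

\textbf{Step 3}: Conclusion.

Apply Proposition \ref{vanishing} with $P=E_1-E_1'$. The line bundle $L_n=k\pi^*A_n+P$ has degree zero on $F_2,F_3,F_4$ and positive degree on all other curves. So it descends to a line bundle on $X$, still denoted $L_n$, which is ample by the Nakai--Moishezon criterion.

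Here $G$ has order two, and $B_{\{1\}}=N_1+\dots+N_4$ has degree $2n\alpha$ with respect to $A_n$. An effective divisor on $X$ pulls back to an effective divisor on $Y$. Hence $m(L_n)\geq\varepsilon n$ on $X$, for some $\varepsilon>0$. Since $K_X=F_1-Q$, we have
$$K_X\cdot L_n=k\,A_n\cdot(N_1-2D)=2k\alpha(n-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{cases23}, only case $(1)$ remains.

The blow-ups of $\PP^1\times\PP^1$ at nine distinct ordered points form a smooth family over an irreducible base. The line bundles $L_n$ of Proposition \ref{ten} extend to this family. The ampleness of $L_n$ and the vanishing of $H^0(mL_n)$ are Zariski open conditions, and we need only countably many of them. Also, numerical and linear equivalence agree on a rational surface. So the conclusion of Proposition \ref{ten} holds on a very general member of the family, that is, on the blow-up of $\PP^2$ at ten very general points.

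Now let $r>10$. Blow up $r-10$ further very general points, with exceptional curves $E_{11},\dots,E_r$. By a theorem of Ein and Lazarsfeld \cite{EL93b}, an ample line bundle on a surface has Seshadri constant at least $1$ outside a countable set. So, omitting pullbacks, all the classes $L_n-E_j$ are nef. The line bundle
$$L_n'=L_n+\sum_{j=11}^r(L_n-E_j)$$
has positive degree on every curve. Its square $(r-9)^2L_n^2-(r-10)$ is positive and independent of $n$. Hence $L_n'$ is ample. Its canonical degree is $(r-9)\kappa(n-1)+r-10$. If $mL_n'$ is effective, so is $m(r-9)L_n$. Therefore $m(L_n')\geq\varepsilon n/(r-9)$. As before, openness gives the same conclusion for a very general $r$-tuple of points.
\end{proof}

\begin{cor}
In every dimension at least two, uniform nonvanishing fails on some smooth rational variety and on some smooth variety with ample canonical bundle.
\end{cor}

\begin{proof}
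Let $X$ be as in case $(1)$ or $(3)$, and let $M$ be ample on a smooth projective variety $Z$. Restriction to a general fibre $X\times\{z\}$ shows that $m(L_n\boxtimes M)\geq m(L_n)$. Take for $Z$ a projective space, or a product of curves of genus two.
\end{proof}

\section{Equality in the Riemann--Roch bound}

We now prove Theorem \ref{equality}. The use of points of order two to control a hyperelliptic Jacobian follows Zarhin \cite{Zar00}.

\begin{proof}[Proof of Theorem \ref{equality}]
\textbf{Step 1}: Conic bundles of large degree.

Let $S$ and $D$ be as in Theorem \ref{criterion}. Let $\ell$ be the class of a line, and let $E_1,\dots,E_9$ be the exceptional curves. With $v=E_1-E_2$, put $W=T_n(\ell-E_1)$. Then $W^2=0$ and $W\cdot D=2$, and $W$ is nef by Lemmas \ref{translate} and \ref{nine}. By Harbourne's theorem and adjunction, $W$ is the class of a fibre of a morphism $w:S\to\PP^1$ whose general fibre is a smooth rational curve.

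Every component of a fibre has positive $D$-degree. So each singular fibre consists of two distinct $(-1)$-curves. By \eqref{translation}, the numbers $d=W\cdot\ell$ and $W\cdot E_i$ tend to infinity with $n$. We take $n$ so large that $d\geq6$ and no $E_i$ lies in a fibre.

Let $B\in|2\ell|$ be a general conic. We claim that every fibre of $w$ meets $B$ in at least $2d-1$ points. Let $\Gamma$ be a smooth fibre. Apply the biduality theorem to the Veronese image of the corresponding plane curve. It shows that, among the conics avoiding the nine points, those which meet $\Gamma$ in at most $2d-2$ points form a set of codimension at least two. As $\Gamma$ moves in a pencil, a general conic lies in none of these sets. It also meets the finitely many singular fibres transversally. This proves the claim.

The monodromy group of $w:B\to\PP^1$ is thus transitive and generated by transpositions. Hence it is the symmetric group $\mathfrak S_{2d}$.

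\textbf{Step 2}: A dense subgroup of a Jacobian.

Let $\pi:Y\to S$ be the double cover branched along $B$. The surface $Y$ is a blow-up of $\PP^1\times\PP^1$ at $18$ distinct points, and $K_Y=\pi^*(\ell-D)$. The generic fibre $F$ of $w\circ\pi$ is a hyperelliptic curve of genus $g=d-1$ over $\CC(t)$. Let $J$ be its Jacobian.

The Galois module $J[2]$ consists of the subsets of even cardinality of the $2d$ branch points, modulo complementation. It is an irreducible representation of $\mathfrak S_{2d}$. So $J$ has no nonzero proper abelian subvariety defined over $\CC(t)$.

Write $\pi^*E_1=E+E'$ and put $P=E-E'$. Then $\pi_*P=0$ and $P^2=-2$. The restriction $P|_F$ is a point of $J$ over $\CC(t)$. By Step 1, each component of a fibre of $w$ meets $B$ transversally somewhere, so its preimage is reduced and irreducible. Thus all the fibre components of $w\circ\pi$ are pullbacks. If $P|_F$ were torsion, a multiple of $P$ would be linearly equivalent to a combination of these components, which is impossible since $P^0=P\neq0$. So $P|_F$ has infinite order. The identity component of the Zariski closure of $\ZZ\cdot P|_F$ is then a nonzero abelian subvariety defined over $\CC(t)$. Hence $\ZZ\cdot P|_F$ is Zariski dense in $J$.

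\textbf{Step 3}: Choice of the line bundle.

Put $N=\lfloor(g-1)/4\rfloor$, and let $M=\pi^*D|_F$, which has degree $4$. For $1\leq m\leq N$, the set
$$\Sigma_m=\{x\in J:\ H^0(F,m(M+x))\neq0\}$$
is a proper closed subset of $J$. Indeed, multiplication by $m$ is surjective, and a general line bundle of degree $4m\leq g-1$ has no section. By Step 2 there is an integer $j$ such that $jP|_F$ lies in none of $\Sigma_1,\dots,\Sigma_N$. Set
$$L=\pi^*(D+kW)+jP .$$
Restricting to $F$, we see that $H^0(Y,mL)=0$ for $1\leq m\leq N$ and for every $k$.

The line bundle $\pi^*D+jP$ has positive degree on every fibre component, so $L$ is ample for $k$ large. Moreover
$$L^2=8k-2j^2,\qquad K_Y\cdot L=(2g-2)k+6 .$$
Thus $K_Y\cdot L/L^2$ tends to $(g-1)/4$ from above as $k\to\infty$. For $k$ large its integer part is $N$.

These properties persist when the $18$ points are moved to general position. They therefore hold on the blow-up of $\PP^2$ at $19$ very general points, for all large $n$ at once. There Proposition \ref{RR} gives $m(L)=N+1$. Since $N$ tends to infinity with $n$, the theorem is proved.
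\end{proof}

\begin{thebibliography}{Dem92}

\bibitem[Bau98]{Bau98}
Th.~Bauer, \emph{Seshadri constants and periods of polarized abelian varieties}, with an appendix by the author and T.~Szemberg, Math. Ann. \textbf{312} (1998), 607--623.

\bibitem[Dem92]{Dem92}
J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. \textbf{1507}, Springer, 1992, 87--104.

\bibitem[EL93a]{EL93a}
L.~Ein and R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem[EL93b]{EL93b}
L.~Ein and R.~Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem[FdB96]{FdB96}
G.~Fern\'andez del Busto, \emph{A Matsusaka-type theorem on surfaces}, J. Algebraic Geom. \textbf{5} (1996), 513--520.

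\bibitem[Hao19]{Hao19}
F.~Hao, \emph{Weak bounded negativity conjecture}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3233--3238.

\bibitem[Har97]{Har97}
B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1191--1208.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. \textbf{48}, Springer, 2004.

\bibitem[Miy84]{Miy84}
Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem[Nag60]{Nag60}
M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[Zar00]{Zar00}
Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
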